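# Chords and regular links at infinity of algebraic plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reduced plane curve $P=0$ is regular at infinity exactly when its link at infinity is regular. This was conjectured by Neumann and proved by Ha and by Neumann and Le Van Thanh. We give an elementary proof, based on the size of $P$ on the straight segments that join two points of the curve in a vertical line. We also deduce the rule that recovers the regular link of $P$ from an irregular one.

## 1. Introduction

Let $P\in\mathbb C[x,y]$ have degree $d\ge1$ and no repeated factor, and put $V=P^{-1}(0)$. A large sphere cuts $V$ in its *link at infinity* $\mathcal L(V,\infty)=(S^3,L)$. Write $\Delta_\delta=\{t\in\mathbb C:|t|<\delta\}$, and let $B_R\subset\mathbb C^2$ be the open ball of radius $R$. The curve is *regular at infinity* if $P:P^{-1}(\Delta_\delta)-K\to\Delta_\delta$ is a trivial topological fibration for some $\delta>0$ and some bounded set $K$. (The proof will show that the trivialization can then be taken smooth, with $K$ a ball.)

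We recall how the splice diagram $\Omega$ of the link is read off from Puiseux series. Choose any direction that is not a point at infinity of $V$, and make it vertical by a unitary change of coordinates. After multiplying $P$ by a constant,
$$P(x,y)=\prod_{k=1}^d\bigl(y-y_k(x)\bigr).$$
The roots $y_k$ are distinct series in descending powers of some $x^{1/N}$, convergent for large $|x|$, of degree at most $1$. Here *degree* means highest exponent of $x$. Put $r_{ij}=\deg(y_i-y_j)$, with $r_{ii}=-\infty$.

For rational $r\le1$, say that $y_i$ *passes through* the pair $(\varphi,r)$ if $\varphi$ is the sum of its terms of exponent greater than $r$. These pairs are the points of a tree, along which each root travels as $r$ decreases. Two roots $y_i,y_j$ part at a *fork*, where $r=r_{ij}$. Conjugation, $x^{1/N}\mapsto e^{2\pi i/N}x^{1/N}$, acts on the tree.

The reduced RPI splice diagram $\Omega$ of [N1] is the quotient tree, with leaves and weights added as follows. See [EN, Appendix to Chapter I] and [GGP] for the local construction, and [NW, §2] for its form at infinity.

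**(a)** The root vertex $o$ is $(0,1)$. The other nodes are the conjugacy classes of forks with $r<1$, and the arrowheads are the conjugacy classes of roots. If $v=(\varphi,r)$ is the root vertex or a node, its *virtual component* $S_v$ is the knot at infinity of the curve $y=\varphi(x)+ux^r$, with $u$ general. The number $b_v\ge1$ of turns that $x$ makes along $S_v$ is the *braid index*.

**(b)** At a node $(\varphi,r)$, let $p$ be the factor by which $r$ enlarges the least common denominator of the exponents of $\varphi$. If $p>1$, it is the weight on the outgoing edge taken by the roots with no term in $x^r$. If there are no such roots, it is the weight on an extra edge ending in a leaf. All other outgoing (*near*) weights are $1$. The incoming (*far*) weight is prime to $p$ and depends only on $(\varphi,r)$.

**(c)** Leaves also have virtual components. The linking number of two distinct components, virtual or genuine, is the product of the weights that lie next to, but not on, the path between their vertices.

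The *linking coefficient* of a non-arrowhead vertex $v$ is $l_v=l(S_v,L)$. We have $l_o=d$. By (c), the coefficient of a leaf is that of its node divided by $p$.

*Definition 1.1.* The diagram $\Omega$, and the link $\mathcal L(V,\infty)$, are called *regular* if no $l_v$ is negative.

By [N1] this is a property of the link alone, but we shall work only with $\Omega$.

The *polar curve* is $\Pi=\{P_y=0\}$. Since only finitely many directions were excluded above, this covers the general polar curve. For a branch at infinity $\gamma$ of $\Pi$, let $v^\infty_\gamma(P|\gamma)$ be the order of the pole of $P$ along $\gamma$. It is negative exactly when $P\to0$ along $\gamma$. Finally, a *chord* over $x$ is the real segment joining two distinct points of $V$ with first coordinate $x$.

Neumann [N1] proved that (1) implies (2) in the following theorem and conjectured the converse. Ha [H] proved the conjecture, and the equivalence of (1)–(4) is the main theorem of Neumann and Le Van Thanh [NL]. We add condition (5).

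**Theorem 1.2.** *Each of the following statements implies the others.*

1. *$V$ is regular at infinity.*
2. *$\mathcal L(V,\infty)$ is regular.*
3. *$v^\infty_\gamma(P|\gamma)\ge0$ for every branch at infinity $\gamma$ of $\Pi$.*
4. *For some $R,\delta>0$, some constant field $\xi=\alpha\,\partial/\partial x+\beta\,\partial/\partial y$ is transverse to the fibers of $P$ on $P^{-1}(\Delta_\delta)-B_R$; that is, $\xi(P)$ has no zero there.*
5. *For some $\delta>0$ and all large $|x|$, every chord over $x$ contains a point where $|P|\ge\delta$.*

For example, $P=y(xy+y^2-1)$ has roots $0$ and $x^{-1}+\cdots$. On the chord between them $|P|$ is at most about $1/(4|x|)$, and their fork has $l_v=-1$.

Ha's proof uses Łojasiewicz numbers. The two proofs in [NL] take (1)⇒(2) from [N1], and rest on the polar quotient theorem of Lê, Michel and Weber [LMW] and on a theorem about linear systems of singularities, respectively. The shortest other route we know has two parts. One locates the Puiseux roots of $P_y$ on the tree by the lemma of Kuo and Lu [KL]. One then relates the polar curve to (1) through Euler characteristics or Milnor numbers at infinity (see [HL], [D], [CK]). The closest work is that of Płoski, who computed the maximal polar quotient [P1] and used it to characterize critical values at infinity [P2]. The least of the exponents $m$ in Lemma 2.1 below is the counterpart at infinity of that quotient.

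Chords replace both parts. A homotopy lifting argument takes the place of the Euler characteristic, and the triangle inequality takes the place of the theory of polar roots. The inequality starts from the classical fact that a critical point of a polynomial cannot be much closer to one simple root than to all the others (see [M]), and is akin to Smale's estimates of critical values [S]. The steps (3)⇒(4)⇒(1) follow [NL].

The second theorem of [NL] (see also [N2]) also follows quickly. A *star* is a node $w$ with $n\ge1$ arrows of weight $1$, a leaf of weight $p\ge1$ (omitted if $p=1$), and a far weight $q$ prime to $p$. Consider the subgraph of $\Omega$ spanned by the vertices with $l_v\le0$ and the arrowheads next to them. We shall see that each of its components hangs on a single edge, and can be replaced by a unique star such that

- (i) $l_w=0$;
- (ii) all linking coefficients outside the component keep their values.

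Call the result of all these replacements $\Omega_0$.

**Theorem 1.3.** *Every reduced fiber of $P$ that is regular at infinity has splice diagram $\Omega_0$.*

In [NL] only the vertices with $l_v<0$ are removed. We check at the end that this gives the same link.

## 2. Proof of Theorem 1.2

We prove (1)⇒(5)⇒(3)⇒(4)⇒(1) and (2)⇔(5), beginning with the topological steps.

**(1)⇒(5).** Decrease $\delta$ so that $P$ is trivial over the closed disc $\overline\Delta_\delta$. Then
$$T=\{|P|\le\delta\}-K\;\cong\;(V-K)\times\overline\Delta_\delta$$
is a disjoint union of discs, each centered on $V$. Choose $R$ so that $K$ lies in $|x|<R$ and the projection $x$ makes $V$ an unbranched covering over $|x|>R$.

The set $T\cap\{|x|=R\}$ is compact, since $P$ is monic in $y$. The union of the discs that meet it is therefore compact too. So if $|x_0|$ is large, every disc through a point over $x_0$ misses this set, and hence lies in $|x|>R$.

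Suppose $|P|\le\delta$ on a chord over such an $x_0$. Shrinking each disc to its center deforms the chord into a path in $V$, within $|x|>R$ and with its endpoints fixed. The chord projects to the constant loop at $x_0$, so this path projects to a loop that is null-homotopic in $|x|>R$. A lift of such a loop to a covering is closed. But the endpoints of a chord are distinct, a contradiction.

**(4)⇒(1).** Increase $R$ so that $V$ is transverse to $\partial B_R$, and then decrease $\delta$ so that $P|\partial B_R$ is a submersion over $\Delta_\delta$. Using a partition of unity, lift the constant vector fields $1$ and $i$ on $\Delta_\delta$ to fields on $P^{-1}(\Delta_\delta)-B_R$ that are tangent to $\partial B_R$ and equal $\xi/\xi(P)$ and $i\xi/\xi(P)$ outside $B_{R+1}$.

As in Ehresmann's theorem, the flows of their real linear combinations trivialize $P$, provided that no trajectory over a closed segment in $\Delta_\delta$ escapes to infinity. An escaping trajectory would eventually stay outside $B_{R+1}$, and hence in one complex line parallel to $\xi$. On that line $P$ is a nonconstant polynomial, so the set where $|P|<\delta$ is bounded. Thus no trajectory escapes.

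**(3)⇒(4).** The curve $\Pi$ has finitely many branches at infinity, and along each of them $P$ tends to $\infty$ or to a nonzero limit. So $|P|\ge\delta>0$ on $\Pi$ outside some ball. This is (4) with $\xi=\partial/\partial y$.

It remains to compare chords with the polar curve and with the diagram.

**(5)⇒(3).** Let $(x,c)\in\Pi$, with $|x|$ so large that the numbers $y_k=y_k(x)$ are distinct. Then $c$ is not one of them. Number them in order of increasing distance from $c$. From
$$0=\frac{P_y(x,c)}{P(x,c)}=\sum_k\frac1{c-y_k}$$
we get $|c-y_2|\le(d-1)|c-y_1|$. So every $y$ in the segment $[y_1,y_2]$ satisfies $|y-c|\le(d-1)|c-y_1|$, and therefore
$$|y-y_k|\le|y-c|+|c-y_k|\le d\,|c-y_k|\qquad\text{for all }k.$$
Multiplying over $k$ gives
$$|P(x,y)|\le d^{\,d}\,|P(x,c)|$$
along the whole chord. By (5), $|P|\ge\delta/d^{\,d}$ on $\Pi$ for large $|x|$. Since $P_y/d$ is monic in $y$, we have $x\to\infty$ on every branch at infinity of $\Pi$, and (3) follows.

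**Lemma 2.1.** *Let $v=(\varphi,r)$ be the fork of two distinct roots $y_i,y_j$, and put $m=\sum_k\max(r,r_{ik})$. Then:*

- *(i) for large $|x|$, the maximum of $|P|$ on the chord from $y_i(x)$ to $y_j(x)$ lies between two positive constant multiples of $|x|^m$;*
- *(ii) $l_v=b_vm$.*

*Proof.* The chord is $y=y_i+s(y_j-y_i)$, with $0\le s\le1$, and $S_v$ is given by $y=\varphi+ux^r$. Both have the form
$$y=y_i+\lambda x^r+\text{lower terms},$$
where $\lambda$ is a nonconstant affine function of the parameter $s$ or $u$. The factor $y-y_k$ of $P$ then has degree $\max(r,r_{ik})$, except for at most one value of $\lambda$. So $P(x,y)$ has degree $m$ for all but finitely many values of the parameter.

This gives the lower bound in (i). The upper bound follows by multiplying the inequalities $|y-y_k|\le|y_i-y_k|+|y_j-y_i|$.

By the argument principle, $l_v$ is the winding number of $P$ along $S_v$. There $P$ is asymptotic to a nonzero multiple of $x^m$, and $x$ makes $b_v$ turns. This gives (ii). ∎

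**(2)⇔(5).** The root vertex has $l_o>0$, and the coefficient of each leaf has the sign of that of its node. So by Lemma 2.1(ii), the diagram is regular exactly when $m\ge0$ at every fork. By Lemma 2.1(i), this is (5). ∎

## 3. Proof of Theorem 1.3

At any point $(\varphi,r)$ on the path of $y_i$, put $m=\sum_k\max(r,r_{ik})$. As in Lemma 2.1, this is the degree of $P(x,\varphi+ux^r)$ for general $u$, so it depends only on the point. Along each path it decreases strictly and continuously from $d$ to $-\infty$. Thus every root passes through exactly one point with $m=0$, which we call a *zero point*. No zero point lies beyond another.

Fix a zero point $z=(\varphi,\rho)$, let $e\ge1$ be the number of roots through it, and substitute $y=\varphi+ux^\rho$. If $y_k$ passes through $z$, the factor $y-y_k$ has leading term $(u-a_k)x^\rho$, where $a_k$ is the coefficient of $x^\rho$ in $y_k$. The leading terms of the other factors do not involve $u$. Hence
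$$P(x,\varphi+ux^\rho)=g(u)+\text{terms of negative degree in }x,$$
where $g$ is a polynomial of degree $e$ with zeros $a_k$.

Now let $V_t=P^{-1}(t)$ be reduced and regular at infinity. For $P-t$ the same substitution has leading term $g(u)-t$. Factoring $P-t$ in the same way, we see that exactly $e$ of its roots pass through $z$, and that their coefficients of $x^\rho$ are the zeros of $g-t$. The numbers $e$ add up to $d$, so this accounts for all the roots of $P-t$.

The trees of $P$ and $P-t$ therefore agree as far as the zero points, with the same number of roots through each point and the same values of $m$. By (a) and (b), the two diagrams agree before the zero points. By Theorem 1.2 and Lemma 2.1, the tree of $P-t$ has no fork beyond a zero point. So $g-t$ has simple zeros.

If $e=1$, neither diagram has a node at or beyond $z$. If $e>1$, the part of $\Omega$ at or beyond $z$ is one of the components to be replaced, and it hangs on a single edge. In the diagram of $V_t$ it becomes a single node $w=z$, with $l_w=0$, carrying only arrows and at most one leaf.

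The arrows at $w$ have weight $1$. Indeed, if the number $p$ of (b) exceeds $1$, some conjugation fixes $\varphi$ and multiplies $x^\rho$ by a primitive $p$-th root of unity. Then $g$ is a polynomial in $u^p$, and $0$ cannot be a simple zero of $g-t$. So $w$ is a star satisfying (i).

By (c), the part of a diagram beyond an edge affects the remaining linking coefficients only through its contribution to $l_o$, which is the number of roots it carries. This number is the same for the star as for the component it replaces, which gives (ii).

For uniqueness, note that the contribution of a star to $l_o$ is a fixed positive multiple of $np$. Also $l_w=p(C+nq)$, where the integer $C$ depends only on the rest of the diagram. So (ii) prescribes $np$ and (i) prescribes $nq$. As $p$ and $q$ are coprime, these two integers determine exactly one star. Hence the diagram of $V_t$ is $\Omega_0$. ∎

Suppose finally that only the vertices with $l_v<0$ are replaced, as in [NL]. The result differs from $\Omega_0$ only where a star $w$ hangs on a node $v$ with $l_v=0$. Let $a$ be the near weight of the edge $vw$. By (c), $al_w-pl_v$ is $np$ times the determinant of this edge (the product of the weights on it minus the product of those next to it). The determinant therefore vanishes, and the edge can be collapsed without changing the link [EN, §8]. Collapsing these edges merges $v$ and its stars into one star satisfying (i) and (ii), and so gives $\Omega_0$.
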